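# Multifractal spectra and large deviations of polynomial multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary family of polynomial times and an arbitrary continuous observable, we determine the Hausdorff dimension of every level set of the multiple ergodic average, on mixing subshifts of finite type and on nonlinear cookie-cutters. This solves the problem of Fan, Liao and Ma for these systems, including the two cases singled out as open by Fan, Schmeling and Wu. We also prove the large deviation principle for all polynomial nonconventional sums of bounded functions of ψ-mixing processes, including the Markov case that Kifer and Varadhan left untreated. Unlike in the cases they treated, the free energy can fail to be differentiable.

## 1. Introduction

Throughout, $\mathbb N=\{0,1,\dots\}$, and $q_1,\dots,q_\ell$ are arbitrary nonconstant polynomials with $q_i(\mathbb N)\subset\mathbb N$. For a process $(\xi_n)$ or a map $T$, put
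$$F_n=F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})\quad\text{or}\quad F_n(x)=F(T^{q_1(n)}x,\dots,T^{q_\ell(n)}x),\qquad S_NF=\sum_{n<N}F_n .$$

The typical behaviour of $S_NF$ under fast mixing is known. Kifer and Varadhan [KV1] proved a central limit theorem, and Hafouta and Kifer [HK] extended it to all polynomial families. We answer the two basic questions about atypical behaviour. How large is the set on which $S_NF/N\to\alpha$? How unlikely is it that $S_NF/N\approx\alpha$?

### 1.1 Previous results

**Dimension.** The first question was raised by Fan, Liao and Ma [FLM]; see also Kifer [K]. Building on Kenyon, Peres and Solomyak [KPS], Fan, Schmeling and Wu [FSW] answered it on the full shift for averages of $\varphi(x_n,x_{qn},\dots,x_{q^{\ell-1}n})$; see also [PS]. Peres, Schmeling, Seuret and Solomyak [PSSS] treated the sets defined by $x_nx_{2n}\cdots x_{\ell n}=0$. There are versions for piecewise linear maps [LR, FLW] and for affine constraints [BHLL].

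These results split the coordinates into classes that do not interact. The splitting fails as soon as neighbouring coordinates interact, whether through the observable, the subshift or the metric. For general averages of $f_1(T^nx)\cdots f_\ell(T^{\ell n}x)$, [FSW] states that no approach is known. That paper ends with two open problems: subshifts of finite type, and nonlinear cookie-cutters. Ban, Hu and Lin [BHL] counted the words satisfying $x_nx_{qn}=0$ in a subshift of finite type, and left the constraint $x_nx_{2n}x_{3n}=0$ open.

**Large deviations.** For polynomial times, Kifer and Varadhan [KV2] proved the large deviation principle (LDP) when the nonlinear $q_i$ have distinct degrees and one of the following holds:

- the process is i.i.d. and the linear times are $n,2n,\dots,kn$ (see also [CCGR]);
- the process is a Doeblin chain or comes from a hyperbolic system, and $n$ is the only linear time.

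They deferred the case of $F(\xi_n,\xi_{2n})$ for a Markov chain to another paper, which to my knowledge has not appeared. Hafouta [H] records the same state of affairs and proves moderate deviations.

### 1.2 The multifractal spectrum

Let $A$ be finite, and let $X\subset A^{\mathbb N}$ be a nonempty subshift with shift map $T=\sigma$. We assume *specification*: there is $\gamma\ge0$ such that, whenever words of $X$ are prescribed on intervals with at least $\gamma$ sites between consecutive intervals, some point of $X$ carries all of them. Every mixing subshift of finite type has this property. Write $x|N=x_0\dots x_{N-1}$.

For continuous $F:X^\ell\to\mathbb R$, define
$$P_N(F)=\sup_\mu\sum_{n<N}\frac1{n+1}\Big(H_\mu(x_n\mid x_0,\dots,x_{n-1})+\int F_n\,d\mu\Big).\tag{1}$$
Here $H$ is Shannon entropy, and $\mu$ runs over all Borel probability measures on $X$, invariant or not.

Let $u:X\to(0,\infty)$ be continuous. We regard it as an observable attached to the additional polynomial $q_0(n)=n$, so that $S_Nu=\sum_{n<N}u\circ\sigma^n$. Let $\dim_u$ be the Hausdorff dimension defined using covers by cylinders, where a cylinder $[w]$ of length $N$ has size $\exp(-\max_{[w]}S_Nu)$; see [BS]. Thus $\dim_1$ is Bowen's topological entropy. If $X$ codes a $C^{1+\theta}$ cookie-cutter $f$ and $u=\log|f'|$, then bounded distortion shows that $\dim_u$ is Euclidean Hausdorff dimension.

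**Theorem A.**

(a) *For every continuous $F:X^\ell\to\mathbb R$, the limit $P(F)=\lim_N P_N(F)/\log N$ exists.*

*Now let $F:X^\ell\to\mathbb R^d$ be continuous, and put*
$$E(\alpha)=\{x:S_NF(x)/N\to\alpha\},\qquad P^*(\alpha)=\inf_{t\in\mathbb R^d}\big(P(t\cdot F)-t\cdot\alpha\big).$$

(b) *The set $E(\alpha)$ is nonempty if and only if $P^*(\alpha)>-\infty$. These $\alpha$ form a nonempty compact convex set, and for each of them $\dim_1E(\alpha)=P^*(\alpha)$.*

(c) *For each such $\alpha$, $\dim_uE(\alpha)$ is the unique solution $s$ of*
$$\inf_{t\in\mathbb R^d}\big(P(t\cdot F-su)-t\cdot\alpha\big)=0 .$$

The pressure $P$ is a limit, but it can be computed to any accuracy. Lemma 5 and Proposition 7 give a finite recursion that approximates it with an explicit error.

### 1.3 Large deviations

Let $(\xi_n)$ be a stationary process with values in a measurable space. Let $\psi(R)$ be the supremum of
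$$\Big|\frac{\mathbb P(B\cap B')}{\mathbb P(B)\,\mathbb P(B')}-1\Big|$$
over all $k$ and all non-null events $B\in\sigma(\xi_j:j\le k)$ and $B'\in\sigma(\xi_j:j\ge k+R)$. The process is *ψ-mixing* if $\psi(R)\to0$. All LDPs below have speed $N$.

**Theorem B.** *Let $(\xi_n)$ be stationary and ψ-mixing, and let $F$ be bounded, measurable and $\mathbb R^d$-valued. Then*
$$\Lambda(t)=\lim_{N\to\infty}\frac1N\log\mathbb E\,e^{t\cdot S_NF}$$
*exists for all $t$, and $S_NF/N$ satisfies the LDP with rate function $\Lambda^*(\alpha)=\sup_t(t\cdot\alpha-\Lambda(t))$.*

No mixing rate is required. The theorem covers the chains of [KV2], which satisfy $C^{-1}\nu\le P^{n_0}(x,\cdot)\le C\nu$. They may have any initial law, since this changes the law of $(\xi_n)_{n\ge n_0}$ only by a bounded factor. Section 6 deduces the LDP for empirical measures of hyperbolic systems, and settles the question of [BHL] for the golden mean shift.

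In the cases treated in [KV2], $\Lambda$ is differentiable, and the LDP is deduced from this. That route is not available in general.

**Theorem C.** *There are a stationary four-state Markov chain $(\zeta_n)$ with positive two-step transition probabilities, and a real function $F$, such that the function $\Lambda$ of $\sum_{n<N}F(\zeta_n,\zeta_{2n})$ is not differentiable. Consequently $\Lambda^*$ is affine on a nondegenerate interval.*

The main tool is a tiling of almost all of $\mathbb N$ by finite sets that are nearly invariant under both $n\mapsto n+1$ and multiplication by given primes. It replaces the exact splitting used in earlier work.

## 2. A tiling of the integers

Fix distinct primes $p_1,\dots,p_r$, with $r\ge1$, and write $p^e=\prod p_i^{e_i}$ for $e\in\mathbb Z^r$. A *box* is a set
$$\Phi(M,L)=\{Lp^e:e\in\{0,\dots,M-1\}^r\},$$
where $M,L$ are positive integers. A *block* is an integer interval $B(g,k)=[gk,g(k+1))$. For a box $\Phi$, the blocks $B(g,k)$, $g\in\Phi$, form a *tile*. If $k\ge\max\Phi$, these blocks are disjoint and occur in increasing order of $g$.

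The next statement is a Rokhlin lemma in the spirit of [OW]. We need it in natural density, with a tile shape that is allowed to change. The proof uses the standard device of choosing centres by independent random labels.

**Lemma 1.** *Let $\Phi_j=\Phi(M_j,L_j)$, $j\ge1$, be boxes, and let $n_j\ge\max\Phi_j$ be integers. There are finite sets $K_j$ of integers $\ge n_j$ such that the blocks*
$$B(g,k),\qquad j\ge1,\ g\in\Phi_j,\ k\in K_j,$$
*are pairwise disjoint, and the numbers $\theta_{j,g}(N)=\frac gN\#\{k\in K_j:g(k+1)\le N\}$ satisfy*
$$\sum_j\sum_{g\in\Phi_j}\Big|\theta_{j,g}(N)-\frac{\lambda_j(N)}{|\Phi_j|}\Big|\longrightarrow0\tag{2}$$
*for suitable probability vectors $(\lambda_j(N))_j$.*

In particular, the blocks contained in $[0,N)$ cover all but $o(N)$ of its sites. Also $\lambda_j(N)\to0$ for each $j$, because $K_j$ is finite.

*Proof.* Call a probability vector on the pairs $(j,g)$ *balanced* if it has the form $\lambda_j/|\Phi_j|$. The balanced vectors form a convex set.

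**Construction.** Put
$$R(t)=\lfloor\log\log(t+3)\rfloor,\qquad Q_R=\{p^e:|e|_\infty\le R\},\qquad D_j=\max_{i\le j+1}n_i .$$
Note that $M_i\le|\Phi_i|\le n_i$. Choose perfect squares $0=t_1<t_2<\cdots$ with $t_j>t_{j-1}^2$ and $R(t_j)\ge(jD_j)^3$ for $j\ge2$. Let $J(t)=j$ on $[t_j,t_{j+1})$.

Call the real intervals $[i^2,(i+1)^2)$ *cells*. The function $J$ is constant on each cell. Give the cells independent labels, uniform on $[0,1]$, and give each real $t>0$ the label of its cell.

Let $c(t)$ be the point of $Q_{R(t)}t$ with the largest label, taking the smallest such point in case of a tie. Write $t/c(t)=p^e$ and $j=J(c(t))$. The *address* of $t$ is
$$\tau(t)=\big(j,\ L_jp^{\,e\bmod M_j}\big)\in\{j\}\times\Phi_j .$$
Let $K_j$ consist of the integers $k\ge n_j$ such that $\tau(m)=(j,g)$ for all $g\in\Phi_j$ and all $m\in B(g,k)$.

The blocks are disjoint, because $m$ determines $(j,g)$ and hence $k$. Each $K_j$ is finite, because $c(t)\to\infty$. We show that (2) holds almost surely.

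For a large integer $m$, write $R=R(m)$ and $D=D_{J(m)}$, so that $D\le R^{1/3}$. The elements of $Q_{2R}$ have numerators and denominators at most $(\log m)^{O(1)}$. Hence the points of $Q_{2R}m$ have size and mutual distances $m^{1+o(1)}$, and they lie in different cells. On these points $J$ takes at most two values, both at most $J(m)+1$.

**Step 1: the law of $\tau(m)$ is nearly balanced.** We have $c(m)=mp^{-e}$ with $e$ uniform on $\{-R,\dots,R\}^r$. Let $M'\le D^2$ be the product of the one or two relevant numbers $M_j$. Cut the cube into subcubes of side $M'$. This leaves over a fraction $O(D^2/R)$ of its points.

The subcubes on which $J(mp^{-e})$ is not constant lie in a slab
$$\Big|\sum_i e_i\log p_i-\mathrm{const}\Big|=O(D^2).$$
They therefore also contain a fraction $O(D^2/R)$ of the points. On every other subcube, $j$ is constant and $e\bmod M_j$ is uniform. So the law of $\tau(m)$ is within $o(1)$ of a balanced vector in $\ell^1$.

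**Step 2: most integers are covered.** Call a large $m$ *regular* if, for each $h\in Q_{2R}$, the real interval $h[m-D,m+D]$ lies in a single cell. A large irregular $m\le N$ is within $N^{o(1)}$ of one of $N^{1/2+o(1)}$ numbers of the form $i^2/h$. So the regular integers have density one.

Call $m$ *good* if it is regular and the largest label on $Q_{R+D+1}m$ occurs at a point $hm$ with $h\in Q_{R-D-1}$. A regular $m$ is good with probability $1-O(D/R)$.

Let $m$ be good, so that $c(m)=hm$. Let $\tau(m)=(j,g)$ and $k=\lfloor m/g\rfloor$. We claim that $k\in K_j$. Since $g,n_j\le D$, we have $k\ge n_j$. Take $g'\in\Phi_j$ and $t\in B(g',k)$. Then $t=(g'/g)s$ for a real $s$ with $|s-m|\le D$. Since $g'/g\in Q_D$ and $|R(t)-R|\le1$,
$$Q_{R-D-1}s\subset Q_{R(t)}t\subset Q_{R+D+1}s .$$
By regularity, $h's$ and $h'm$ lie in the same cell for every $h'\in Q_{2R}$. Hence $c(t)=hs$ and $J(c(t))=j$. Moreover $t/c(t)=(g'/g)\,m/c(m)$, so $\tau(t)=(j,g')$. This proves the claim.

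**Step 3: a law of large numbers.** Let $C(N)$ be the vector whose $(j,g)$ entry counts the good $m<N$ with address $(j,g)$. By Steps 1 and 2, $\mathbb EC(N)/N$ is within $o(1)$ of a balanced vector.

The contribution of $m$ depends only on the cells meeting $Q_{2R(N)}m$. It shares a cell with at most $N^{1/2+o(1)}$ other integers below $N$. So each entry of $C(N)$ has variance at most $N^{3/2+o(1)}$. Only $N^{o(1)}$ entries can be nonzero, so
$$\mathbb E\|C(N)-\mathbb EC(N)\|_1\le N^{3/4+o(1)} .$$
By Markov's inequality and Borel–Cantelli, almost surely $\|C(N)-\mathbb EC(N)\|_1=o(N)$ along $N=i^5$. Since $\|C(N+1)-C(N)\|_1\le1$, the same holds along all $N$.

In particular, almost surely only $o(N)$ integers below $N$ are not good. By Step 2, every good $m<N$ with address $(j,g)$ is counted by $N\theta_{j,g}(N)$, unless it lies in a block straddling $N$. There is at most one such block, and it has length $o(N)$. Conversely, every integer counted by $N\theta_{j,g}(N)$ has address $(j,g)$. Thus $\|N\theta(N)-C(N)\|_1=o(N)$, which gives (2). ∎

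Taking all the boxes equal and $K=\bigcup K_j$ gives the following.

**Corollary 2.** *For every box $\Phi$ there is a set $K\subset\mathbb N$ of natural density $1/|\Phi|$ such that the blocks $B(g,k)$, $g\in\Phi$, $k\in K$, are pairwise disjoint.*

## 3. The polynomials

Replacing $n$ by $n+n_0$ changes $S_NF$ and $P_N(F)$ by $O(1)$, so we may do this freely. The equivalence relation and the equidistribution argument in the next proof come from [HK].

**Lemma 3.** *After such a replacement, there are polynomials $f_1,\dots,f_{\bar\kappa}$ of degree at least $2$, with $\bar\kappa\ge0$, that have the following properties. Put $\pi_0(m)=m$ and $\pi_\kappa(m)=\lfloor f_\kappa(m)\rfloor$.*

(i) *Each $\pi_\kappa:\mathbb N\to\mathbb N$ is strictly increasing, and*
$$q_i(n)=\pi_{\kappa_i}(a_in+b_i)+c_i$$
*with integers $a_i\ge1$ and $b_i,c_i\ge0$. For linear $q_i$ we have $\kappa_i=c_i=0$.*

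(ii) *For $\kappa\ge1$, let*
$$\Delta_\kappa(m)=\min\{|\pi_\kappa(m)-\pi_{\kappa'}(m')|:\ (\kappa',m')\ne(\kappa,m),\ \kappa'\ge1,\ \deg f_{\kappa'}\ge\deg f_\kappa\}.$$
*Then $\{m:\Delta_\kappa(m)\le C\}$ has density zero for every $C$.*

*Proof.* The $q_i$ have rational coefficients, and the linear ones have integer coefficients. Declare $f(y)$ equivalent to $f(ay+b)+c$ for rational $a,b,c$ with $a>0$. Choose a representative $f_\kappa$ of each class that contains a nonlinear $q_i$.

Rescale the argument of $f_\kappa$ so that the corresponding $a_i,b_i$ are integers. Subtract a constant from $f_\kappa$ so that $c_i\ge0$. Translate its argument by an integer so that $f_\kappa\ge0$ and $f_\kappa'\ge1$ on $[0,\infty)$. Then shift $n$ so that all $b_i\ge0$. Since $q_i(n)$ is an integer, replacing $c_i$ by $\lceil c_i\rceil$ gives (i).

For (ii), fix $\kappa'$ and consider the solutions of $|f_\kappa(m)-f_{\kappa'}(m')|\le C+1$. If $\kappa'=\kappa$, only finitely many have $m\ne m'$. If $f_{\kappa'}$ has larger degree, the solutions with $m\le N$ involve $o(N)$ values of $m'$, each with $O(1)$ values of $m$.

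Suppose that the degrees are equal and $\kappa'\ne\kappa$. Taking roots of that degree gives $m'=am+b+o(1)$, with real constants $a>0$ and $b$. If $a$ is irrational, these $m$ have density zero by equidistribution. If $a$ is rational, then $m'-am$ lies in a discrete subgroup of $\mathbb Q$. Infinitely many solutions would then force $b\in\mathbb Q$ and $m'=am+b$ infinitely often. The polynomial $f_\kappa(y)-f_{\kappa'}(ay+b)$ would be bounded on an infinite set of integers, hence constant. This contradicts inequivalence. ∎

From now on, $p_1,\dots,p_r$ include all prime factors of the $a_i$. For a box $\Phi=\Phi(M,L)$, put
$$\Phi^\circ=\{g\in\Phi:a_ig\in\Phi\text{ for all }i\}.$$
Then $1-|\Phi^\circ|/|\Phi|=O(1/M)$.

## 4. Proof of Theorem A

### 4.1 Reduction to linear times

The nonlinear times form a sparse set, so the symbols near them can be chosen at no cost in dimension. We record these symbols as extra coordinates.

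Let $\hat X=X\times(X^{\bar\kappa})^{\mathbb N}$. Its points are sequences $\hat x_m=(x_m,y^1_m,\dots,y^{\bar\kappa}_m)$ with $x\in X$ and arbitrary $y^\kappa_m\in X$. Its shift is again denoted by $\sigma$. Put $\hat F_n(\hat x)=F(z_1,\dots,z_\ell)$, where
$$z_i=\sigma^{a_in+b_i}x\quad\text{if }\kappa_i=0,\qquad z_i=\sigma^{c_i}\big(y^{\kappa_i}_{a_in+b_i}\big)\quad\text{if }\kappa_i\ge1 .$$
Then
$$\hat F_n(\hat x)=\hat F(\sigma^{a_1n}\hat x,\dots,\sigma^{a_\ell n}\hat x)$$
for a continuous function $\hat F$ on $\hat X^\ell$, which reads $z_i$ from its $i$-th argument. The *lift* of $x\in X$ is the point with $y_m^\kappa=\sigma^{\pi_\kappa(m)}x$. It satisfies $\hat F_n(\hat x)=F_n(x)$. There is an approximate converse.

**Lemma 4.** *There are a set $Z\subset\mathbb N$ of density zero and a Borel map $\hat X\to X$, $\hat x=(x,y)\mapsto x'$, such that $x'=x$ outside $Z$ and*
$$\sum_{n<N}|F_n(x')-\hat F_n(\hat x)|=o(N).$$

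*Proof.* Choose a nondecreasing integer-valued function $\phi\to\infty$ with $1\le\phi(t)\le\log(t+3)$. By Lemma 3(ii), if $\phi$ grows slowly enough, then for each $\kappa\ge1$ the inequality
$$\Delta_\kappa(m)\ge\phi(\pi_\kappa(m))+\gamma$$
holds for a set of $m$ of density one. To each such pair $(\kappa,m)$ attach the window $[t,t+\phi(t))$, where $t=\pi_\kappa(m)$.

Consider two windows starting at $t\le t'$. Apply the displayed inequality to the one of smaller or equal degree. Since $\phi$ is nondecreasing, this gives $t'-t\ge\phi(t)+\gamma$. So any two windows have at least $\gamma$ sites between them.

Let $Z$ be the union of the windows, each enlarged by $\gamma$ sites on both sides. Then $|Z\cap[0,N)|=O(\sqrt N\log N)$. By specification, some point of $X$ equals $x$ outside $Z$ and carries the initial word of $y^\kappa_m$ on the window of each $(\kappa,m)$. Let $x'$ be the lexicographically least such point.

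For every fixed $C$, the points $\sigma^{q_i(n)}x'$ and $z_i$ agree in their first $C$ letters for a set of $n$ of density one. Uniform continuity of $F$ finishes the proof. ∎

### 4.2 The pressure of a tile

We use a weighted form of Gibbs' inequality. Recursions of this kind appear in [KPS, PSSS, FSW].

**Lemma 5.** *Let $W_1,\dots,W_N$ be continuous maps from a compact metric space to finite sets. Let $\Psi$ be a continuous real function on that space, and let $g_1,\dots,g_N>0$. On the words attained by $(W_1,\dots,W_n)$, define $z_n$ by*
$$z_N(w)=\max\{\Psi:(W_1,\dots,W_N)=w\},\qquad z_{n-1}(w)=\frac1{g_n}\log\sum_ae^{g_nz_n(wa)} .$$
*Then*
$$z_0=\max_\nu\Big(\sum_n\frac1{g_n}H_\nu(W_n\mid W_1,\dots,W_{n-1})+\int\Psi\,d\nu\Big).$$
*Moreover, some maximizer $\nu$ charges every attained word and satisfies, at every point,*
$$\Psi-\sum_n\frac1{g_n}\log\nu(W_n\mid W_1,\dots,W_{n-1})\le z_0 .\tag{3}$$

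*Proof.* For a probability vector $(v_a)$ and reals $z_a$, Gibbs' inequality reads
$$g^{-1}H(v)+\sum_a v_az_a\le g^{-1}\log\sum_a e^{gz_a}.$$
Applying it conditionally for $n=N,\dots,1$ bounds the functional by $z_0$.

Now let $\nu(a\mid w)=e^{g_n(z_n(wa)-z_{n-1}(w))}$, and put the mass of each word of length $N$ at a point where $\Psi=z_N(w)$. The left side of (3) telescopes to $\Psi+z_0-z_N$. This is at most $z_0$ everywhere, and equals $z_0$ $\nu$-almost everywhere. ∎

Let $\Phi=\Phi(M,L)$. In this section we always take $L>\gamma$. For $\omega=(\omega_g)_{g\in\Phi}\in\hat X^\Phi$, let $W_g(\omega)$ be the word formed by the first $g-\gamma$ letters of the $X$-component of $\omega_g$. Put
$$V_g(\omega)=\sum_{n<g}\hat F(\sigma^{a_1n}\omega_{a_1g},\dots,\sigma^{a_\ell n}\omega_{a_\ell g})\quad\text{for }g\in\Phi^\circ,$$
and $V_g=0$ for the other $g\in\Phi$. For a probability measure $\nu$ on $\hat X^\Phi$, define
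$$h_\Phi(\nu)=\frac1{|\Phi|}\sum_{g\in\Phi}\frac1gH_\nu(W_g\mid W_{g'},\,g'<g),\qquad F_\Phi(\nu)=\frac1{|\Phi|}\sum_{g\in\Phi}\frac1g\int V_g\,d\nu .$$
Both are continuous in $\nu$. The first is concave, because conditional entropy is concave in the joint law. The second is affine.

For real $F$, put
$$P_\Phi(F)=\max_\nu\big(h_\Phi(\nu)+F_\Phi(\nu)\big).$$
Lemma 5 computes this number.

Let $\operatorname{var}_m\hat F$ be the largest change in $\hat F$ when the first $m$ coordinates of every argument are kept fixed. For $m\le0$ nothing is kept fixed. This sequence is nonincreasing and tends to $0$. Put
$$\varepsilon_\Phi(F)=\|F\|_\infty\Big(1-\frac{|\Phi^\circ|}{|\Phi|}\Big)+\frac1L\Big(\gamma\log|A|+\sum_{m=1}^L\operatorname{var}_{m-\gamma}\hat F\Big).$$
Then $\varepsilon_\Phi(F)\to0$ as $M,L\to\infty$. For Hölder $F$ it is $O(1/M+1/L)$.

### 4.3 From measures on tiles to a measure on $X$

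**Proposition 6.** *Let $F$ be continuous and vector-valued. Let $\Phi_j$ be boxes and $\nu_j$ probability measures on $\hat X^{\Phi_j}$, with $h_{\Phi_j}(\nu_j)\to h$ and $F_{\Phi_j}(\nu_j)\to\alpha$. Then there is a probability measure $\mu$ on $X$ such that, for $\mu$-almost every $x$,*
$$\limsup_N\Big|\frac{S_NF(x)}N-\alpha\Big|\le\limsup_j\varepsilon_{\Phi_j}(F),\qquad\liminf_N\frac{-\log\mu[x|N]}N\ge h .$$

*Proof.* Write $V_{j,g}$ for the function $V_g$ on $\hat X^{\Phi_j}$, and put
$$I_{j,g}=-\log\nu_j(W_g\mid W_{g'},\,g'<g).$$
Outside a $\nu_j$-null set, $I_{j,g}$ takes finitely many finite values. So we can choose $n_j\ge\max\Phi_j$ with $\sum_g(I_{j,g}+|V_{j,g}|)\le n_j^{1/4}$ almost surely. Apply Lemma 1 with these $n_j$.

Take independent samples $\omega^{j,k}$ with law $\nu_j$, for $j\ge1$ and $k\in K_j$. Build a random point $\hat x=(x,y)\in\hat X$ as follows. On the first $g-\gamma$ sites of each block $B(g,k)$, copy the first $g-\gamma$ coordinates of $\omega^{j,k}_g$. Fill in the remaining coordinates measurably, using specification for $x$. Let $\mu_0$ be the law of $x$, and let $\mu$ be the law of the point $x'$ from Lemma 4.

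Define
$$\mathcal V_N=\sum V_{j,g}(\omega^{j,k}),\qquad\mathcal I_N=\sum I_{j,g}(\omega^{j,k}),$$
where both sums run over the blocks contained in $[0,N)$. By (2) and the fact that $\lambda_j(N)\to0$,
$$\frac{\mathbb E\mathcal V_N}N=\sum_j\lambda_j(N)F_{\Phi_j}(\nu_j)+o(1)\to\alpha,\qquad\frac{\mathbb E\mathcal I_N}N=\sum_j\lambda_j(N)h_{\Phi_j}(\nu_j)+o(1)\to h .$$
At most $N$ tiles contribute, and their contributions are independent. Each is bounded by $N^{1/4}$, because $n_j\le k\le N$. By Hoeffding's inequality, deviations of size $N^{4/5}$ have summable probabilities. So almost surely $\mathcal V_N/N\to\alpha$ and $\mathcal I_N/N\to h$.

*The averages.* Let $k\in K_j$, $g\in\Phi_j^\circ$ and $n<g$. The points $\sigma^{a_i(gk+n)}\hat x$ and $\sigma^{a_in}\omega^{j,k}_{a_ig}$ agree in at least their first $g-n-\gamma$ coordinates. Therefore
$$\Big|\sum_{n\in B(g,k)}\hat F_n(\hat x)-V_{j,g}(\omega^{j,k})\Big|\le\sum_{m=1}^g\operatorname{var}_{m-\gamma}\hat F\le\frac g{L_j}\sum_{m=1}^{L_j}\operatorname{var}_{m-\gamma}\hat F .$$
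For $g\notin\Phi_j^\circ$, the left side is at most $g\|F\|_\infty$. Summing over the blocks and using (2) and Lemma 4, we get
$$\frac1N|S_NF(x')-\mathcal V_N|\le\sum_j\lambda_j(N)\varepsilon_{\Phi_j}(F)+o(1).$$
This proves the first assertion.

*The cylinders.* In each tile, the blocks contained in $[0,N)$ correspond to an initial segment of $\Phi_j$, and $x|N$ determines their words $W_g$. Independence of the tiles and the chain rule give $\mu_0[x|N]\le e^{-\mathcal I_N}$.

Each value of $x'|N$ is compatible with at most $C_N=|A|^{|Z\cap[0,N)|}=e^{o(N)}$ values of $x|N$. Summing over compatible pairs of words gives
$$\mathbb P\Big(\mu_0[x|N]<\frac{\mu[x'|N]}{N^2C_N}\Big)\le\sum_{w'}C_N\,\frac{\mu[w']}{N^2C_N}=\frac1{N^2}.$$
By Borel–Cantelli, almost surely $\mu[x'|N]\le e^{-\mathcal I_N+o(N)}$. This proves the second assertion. ∎

### 4.4 Existence of the pressure

For a real sequence $G$ with $G_0=0$, summation by parts gives
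$$\mathcal A_N(G):=\sum_{n=1}^N\frac{G_n-G_{n-1}}n=\frac{G_N}N+\sum_{n=1}^{N-1}\frac{G_n}{n(n+1)} .$$
The coefficients on the right are positive and sum to $1$. The identity also shows that
$$\liminf_N\frac{\mathcal A_N(G)}{\log N}\ge\liminf_n\frac{G_n}n .\tag{4}$$

**Proposition 7.** *For real continuous $F$, the limit $P(F)$ exists, and $|P(F)-P_\Phi(F)|\le\varepsilon_\Phi(F)$ for every box $\Phi$.*

*Proof. Lower bound.* Apply Proposition 6 with every $\Phi_j$ equal to $\Phi$, and every $\nu_j$ equal to a fixed maximizer for $P_\Phi(F)$. Put $G_N=H_\mu(x|N)+\int S_NF\,d\mu$. By Fatou's lemma, $\liminf G_N/N\ge P_\Phi(F)-\varepsilon_\Phi(F)$. Since $P_N(F)\ge\mathcal A_N(G)$, inequality (4) gives
$$\liminf_N\frac{P_N(F)}{\log N}\ge P_\Phi(F)-\varepsilon_\Phi(F).$$

*Upper bound.* Let $\mu$ be any probability measure on $X$, and let $e_n$ be the expression in large parentheses in (1). The $e_n$ are bounded uniformly in $n$ and $\mu$. For fixed $g$ and $n\in B(g,k)$, we have $\frac1{n+1}=\frac1{gk}+O(k^{-2})$. Also $\sum_{N\le n<gN}1/n=O(1)$. Averaging over $g\in\Phi$ therefore gives, uniformly in $\mu$,
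$$\sum_{n<N}\frac{e_n}{n+1}=\sum_{\max\Phi\le k<N}\frac1k\Bigg[\frac1{|\Phi|}\sum_{g\in\Phi}\frac1g\sum_{n\in B(g,k)}e_n\Bigg]+O(1).\tag{5}$$

Fix $k\ge\max\Phi$. Let $\hat x$ be the lift of a point $x$ with law $\mu$, and let $\nu$ be the law of $\omega=(\sigma^{gk}\hat x)_{g\in\Phi}$. For $g\in\Phi^\circ$ we have exactly $\sum_{n\in B(g,k)}F_n(x)=V_g(\omega)$. The blocks $B(g',k)$ with $g'<g$ precede $B(g,k)$, so
$$\sum_{n\in B(g,k)}H_\mu(x_n\mid x_0,\dots,x_{n-1})\le H_\nu(W_g\mid W_{g'},\,g'<g)+\gamma\log|A| .$$
Thus each square bracket in (5) is at most $P_\Phi(F)+\varepsilon_\Phi(F)$, and
$$\limsup_N\frac{P_N(F)}{\log N}\le P_\Phi(F)+\varepsilon_\Phi(F).$$
Since $\varepsilon_\Phi(F)$ can be made arbitrarily small, the limit exists. ∎

This proves Theorem A(a). The next lemma gives the upper bound on dimension.

**Lemma 8.** *For real continuous $F$, there is a probability measure $\rho$ on $X$ such that, for every $x\in X$,*
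$$\liminf_{n}\frac1n\big(-\log\rho[x|n]+S_nF(x)\big)\le P(F).$$

*Proof.* Apply Lemma 5 with $W_n=x_{n-1}$, $g_n=n$ and $\Psi=\sum_{n<N}F_n/(n+1)$. Then $z_0=P_N(F)$. Let $\rho_N$ be the resulting maximizer, and put
$$G_n^{(N)}=-\log\rho_N[x|n]+S_nF(x).$$
Inequality (3) says that $\mathcal A_N(G^{(N)})\le P_N(F)$ for every $x$.

Let $\rho=\sum_{i\ge1}\rho_{2^i}/(i(i+1))$, and define $G_n$ in the same way using $\rho$. Then $G_n\le G_n^{(2^i)}+\log(i(i+1))$. So along $N=2^i$,
$$\mathcal A_N(G)\le P_N(F)+O(\log\log N).$$
Now apply (4). ∎

### 4.5 Proof of (b) and (c)

Add $q_0(n)=n$ to the list of polynomials. Fix $\alpha$, and put
$$\Pi(s)=\inf_t\big(P(t\cdot F-su)-t\cdot\alpha\big),$$
so that $\Pi(0)=P^*(\alpha)$. By (1), $P$ is monotone and commutes with adding constants. So either $\Pi\equiv-\infty$, or $\Pi$ is finite with all difference quotients in $[-\max u,-\min u]$. In the second case it has a unique zero $s_\alpha$.

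**Upper bound.** Suppose that $E(\alpha)\ne\emptyset$. Apply Lemma 8 to $t\cdot F$ at a point of $E(\alpha)$. Since $-\log\rho\ge0$, we get $t\cdot\alpha\le P(t\cdot F)$. Hence $P^*(\alpha)\ge0$ and $s_\alpha\ge0$.

Let $s>s_\alpha$, and choose $t$ with $P(t\cdot F-su)<t\cdot\alpha$. Let $\rho$ be given by Lemma 8 for $t\cdot F-su$. Every $x\in E(\alpha)$ then satisfies
$$e^{-sS_Nu(x)}\le\rho[x|N]\quad\text{for infinitely many }N .$$
Given $N_0$, consider the maximal cylinders among those of length at least $N_0$ with $\text{size}([w])^s\le\rho[w]$. They are disjoint and cover $E(\alpha)$, and the $s$-th powers of their sizes sum to at most $1$. Thus $\dim_uE(\alpha)\le s_\alpha$.

**Lower bound.** Suppose that $P^*(\alpha)>-\infty$, and let $s=s_\alpha$. Choose boxes $\Phi_j$ with $M_j,L_j\to\infty$ and
$$\varepsilon_{\Phi_j}(t\cdot F-su)\le1/j\quad\text{for all }|t|\le j .$$
The function
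$$(\nu,t)\mapsto h_{\Phi_j}(\nu)-s\,u_{\Phi_j}(\nu)+t\cdot(F_{\Phi_j}(\nu)-\alpha)$$
is continuous, concave in $\nu$ and affine in $t$. The minimax theorem and Proposition 7 give
$$\max_\nu\Big(h_{\Phi_j}(\nu)-s\,u_{\Phi_j}(\nu)-j\,|F_{\Phi_j}(\nu)-\alpha|\Big)=\min_{|t|\le j}\big(P_{\Phi_j}(t\cdot F-su)-t\cdot\alpha\big)\ge-\frac1j .$$
Let $\nu_j$ attain the maximum. Since $h_{\Phi_j}$ and $u_{\Phi_j}$ are uniformly bounded, $F_{\Phi_j}(\nu_j)\to\alpha$. Along a subsequence, $h_{\Phi_j}(\nu_j)\to h$ and $u_{\Phi_j}(\nu_j)\to\chi$, with $h\ge s\chi$.

Apply Proposition 6 to the vector $(F,u)$. It gives a measure $\mu$ for which, almost everywhere,
$$\frac{S_NF}N\to\alpha,\qquad\frac{S_Nu}N\to\chi,\qquad\liminf_N\frac{-\log\mu[x|N]}N\ge s\chi .$$
In particular $E(\alpha)\ne\emptyset$ and $\chi>0$. Since $u$ is continuous, the size of $[x|N]$ is $e^{-S_Nu(x)+o(N)}$. So for every $s'<s$, almost every $x$ satisfies $\mu[x|N]\le\text{size}([x|N])^{s'}$ for all large $N$. The mass distribution principle gives $\dim_uE(\alpha)\ge s$.

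This proves (c). Taking $u=1$ gives the formula in (b). We have also shown that
$$\{\alpha:E(\alpha)\neq\emptyset\}=\{P^*>-\infty\}=\{P^*\ge0\}.$$
This set is bounded and is an intersection of closed half-spaces. It is nonempty by Proposition 6, applied to boxes with $M_j,L_j\to\infty$ and arbitrary $\nu_j$, after passing to a subsequence. ∎

## 5. Proof of Theorem B

Say that a uniformly bounded sequence of random vectors has a *convex LDP* if it satisfies the LDP with a convex rate function. In that case the limiting logarithmic moment generating function exists, and the rate function is its Legendre transform [DZ, Theorem 4.5.10]. So it suffices to prove a convex LDP for $S_NF/N$.

Call two sequences $Y_N,Y_N'$ *$\varepsilon$-close* if, for all large $N$ and all Borel sets $E$,
$$\mathbb P(Y_N\in E)\le e^{\varepsilon N}\,\mathbb P(Y_N'\in E^\varepsilon),$$
and the same holds with $Y_N$ and $Y_N'$ interchanged. Here $E^\varepsilon$ is the open $\varepsilon$-neighbourhood of $E$.

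**Lemma 9.** *Let $Y_N$ be uniformly bounded. If for every $\varepsilon>0$ it is $\varepsilon$-close to a sequence with a convex LDP, then it has a convex LDP.*

*Proof.* Put
$$\underline I(z)=\sup_{\delta>0}\liminf_N\Big(-\frac1N\log\mathbb P(|Y_N-z|<\delta)\Big),$$
and define $\overline I$ in the same way with $\limsup$. Take $z_1,z_2$ with $\underline I(z_i)<\infty$, and let $z$ be their midpoint.

Let $Y_N'$ be $\varepsilon$-close to $Y_N$, with convex rate function $I'$. The upper bound for $Y_N'$ gives points $z_i'$ with $|z_i'-z_i|\le2\varepsilon$ and $I'(z_i')\le\underline I(z_i)+\varepsilon$. Convexity of $I'$, the lower bound for $Y_N'$, and closeness then give
$$\limsup_N\Big(-\frac1N\log\mathbb P(|Y_N-z|<4\varepsilon)\Big)\le\tfrac12\big(\underline I(z_1)+\underline I(z_2)\big)+2\varepsilon .$$
Letting $\varepsilon\to0$, we get $\overline I(z)\le\frac12(\underline I(z_1)+\underline I(z_2))$.

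The case $z_1=z_2$ shows that $\overline I=\underline I$. This gives the weak LDP [DZ, Theorem 4.1.11], and hence the full LDP by boundedness. The rate function is lower semicontinuous and midpoint convex, so it is convex. ∎

We use the following consequence of the definition of $\psi$, obtained by induction and a monotone class argument.

> **Decoupling.** Suppose that $\psi(R)<1$. The joint law of the restrictions of $\xi$ to $s+1$ intervals at mutual distances at least $R$ lies between $(1-\psi(R))^{s}$ and $(1-\psi(R))^{-s}$ times the product of their laws.

Let $a,b,c$ be the maxima of the $a_i,b_i,c_i$ in Lemma 3.

**Step 1: all $q_i$ are linear.** Fix $R$ with $\psi(R)\le1/2$. Take a box $\Phi=\Phi(M,L)$ with $M$ large and $L>R+b$, and take $K$ from Corollary 2. *Trim* each block by deleting its last $R$ sites. For $g\in\Phi^\circ$ and $k\in K$, put
$$U_{g,k}=\sum_{gk\le n<g(k+1)-R-b}F_n,\qquad S_N'=\sum_{g\in\Phi^\circ}\ \sum_{k\in K,\ g(k+1)\le N}U_{g,k}.$$
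Since $K$ has density $1/|\Phi|$,
$$|S_NF-S'_N|\le\|F\|_\infty\Big(1-\frac{|\Phi^\circ|}{|\Phi|}+\frac{R+b}L+o(1)\Big)N .\tag{6}$$

The variable $U_{g,k}$ depends only on the trimmed blocks $B(a_ig,k)$, which belong to the $k$-th tile. All blocks used by $S'_N$ lie in $[0,aN)$, so there are at most $aN/L$ of them. By decoupling, the law of $S_N'$ is within a factor $2^{aN/L}$ of its law when the trimmed blocks are made independent.

Under this product law, with expectation $\mathbb E'$, the vectors $(U_{g,k})_{g\in\Phi^\circ}$, $k\in K$, are independent. By stationarity they are copies of a single bounded vector $(U_g)$. Write $\Phi^\circ=\{g_1<\dots<g_s\}$ and $g_{s+1}=\infty$. The number of $k\in K$ for which exactly $g_1,\dots,g_i$ occur in $S_N'$ is
$$\frac N{|\Phi|}\Big(\frac1{g_i}-\frac1{g_{i+1}}\Big)+o(N).$$
Therefore
$$\frac1N\log\mathbb E'e^{t\cdot S_N'}\longrightarrow\frac1{|\Phi|}\sum_{i=1}^s\Big(\frac1{g_i}-\frac1{g_{i+1}}\Big)\log\mathbb E'e^{t\cdot(U_{g_1}+\dots+U_{g_i})} .$$
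The limit is finite and smooth. By the Gärtner–Ellis theorem [DZ, Theorem 2.3.6], $S_N'/N$ has a convex LDP under the product law. By (6), this sequence is $\varepsilon$-close to $S_NF/N$ once $M$ and $L$ are large. Lemma 9 completes the linear case.

**Step 2: general polynomials.** Let $\eta^\kappa_m$, for $1\le\kappa\le\bar\kappa$ and $m\in\mathbb N$, be copies of $(\xi_0,\dots,\xi_c)$ that are independent of each other and of $\xi$. The process
$$\tilde\xi_m=(\xi_m,\eta^1_m,\dots,\eta^{\bar\kappa}_m)$$
is stationary and ψ-mixing.

Obtain $\tilde F_n$ from $F_n$ by replacing $\xi_{q_i(n)}$, for each nonlinear $q_i$, by coordinate $c_i$ of $\eta^{\kappa_i}_{a_in+b_i}$. Then $\tilde F_n$ is a fixed bounded function of $(\tilde\xi_{a_in+b_i})_{i\le\ell}$. By Step 1, $\frac1N\sum_{n<N}\tilde F_n$ has a convex LDP.

Fix a large $R$. Call a pair $(\kappa,m)$ with $\kappa\ge1$ *retained* if
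$$N^{2/3}\le m\le aN+b\quad\text{and}\quad\Delta_\kappa(m)\ge R+c .$$
The intervals $[\pi_\kappa(m),\pi_\kappa(m)+c]$ of two retained pairs are at distance at least $R$, by the condition on the pair of smaller or equal degree. For large $N$ they are also at distance at least $R$ from $[0,aN+b]$, since $\deg f_\kappa\ge2$.

By Lemma 3(ii), all but $o(N)$ of the terms $F_n$, $n<N$, use only these intervals and $[0,aN+b]$. By decoupling, the law of the sum of these terms is within a factor $(1-\psi(R))^{-\bar\kappa(aN+b)}$ of the law of the corresponding sum of the $\tilde F_n$. So for large $R$, the sequences $S_NF/N$ and $\frac1N\sum_{n<N}\tilde F_n$ are $\varepsilon$-close. Lemma 9 finishes the proof. ∎

## 6. Two consequences

**Corollary 10.** *Let $(Y,T,m)$ be a mixing subshift of finite type, one- or two-sided, with the Gibbs measure of a Hölder potential, or a continuous factor of such a system. Then the empirical measures*
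$$\frac1N\sum_{n<N}\delta_{(T^{q_1(n)}x,\dots,T^{q_\ell(n)}x)}$$
*satisfy the LDP in the weak topology, with rate function*
$$I(\eta)=\sup_{F\in C(Y^\ell)}\Big(\int F\,d\eta-\lim_N\frac1N\log\int e^{S_NF}dm\Big).$$

Through Markov partitions, this covers mixing Axiom A basic sets and mixing expanding maps.

*Proof.* Continuous functions on a factor lift to the subshift, whose coordinate process is ψ-mixing [B, Proposition 1.14]. A locally constant $F$ is a function of the coordinates at finitely many polynomial times $q_i(n)+j$, so Theorem B applies to it. Uniform approximation and Lemma 9 give a convex LDP for every continuous $\mathbb R^d$-valued $F$. Since the space of probability measures on $Y^\ell$ is compact, the Dawson–Gärtner theorem on projective limits [DZ, §4.6] gives the result. ∎

**Corollary 11.** *Let $X\subset\{0,1\}^{\mathbb N}$ be a mixing subshift of finite type that is closed under changing $1$s to $0$s, such as the golden mean shift. Let*
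$$\Omega=\{x\in X:x_nx_{2n}\cdots x_{\ell n}=0\text{ for all }n\ge1\},\qquad F_n(x)=x_nx_{2n}\cdots x_{\ell n}.$$
*Then*
$$\dim_1\Omega=P^*(0),\qquad\lim_N\frac1N\log\#\{x|N:x\in\Omega\}=h_{\rm top}(X)-\frac{\Lambda^*(0)}\ell,$$
*where $\Lambda$ is computed for the measure of maximal entropy.*

*Proof.* Setting $x_{\ell n}=0$ for every violated constraint maps $X$ into $\Omega$. A Hamming ball of radius $\delta N$ in $\{0,1\}^N$ has at most $e^{\eta(\delta)N}$ elements, where $\eta(\delta)\to0$ as $\delta\to0$.

We have $\Omega\subset E(0)$, and the map changes each point of $E(0)$ on a set of density zero. So $E(0)$ is contained in the union over $N_0$ of the sets on which at most $\delta N$ of the first $N$ symbols change, for all $N\ge N_0$. Each of these sets is covered by replacing the cylinders in a fine cover of $\Omega$ by Hamming balls. This gives $\dim_1E(0)\le\dim_1\Omega+\eta(\delta)$. Let $\delta\to0$ and apply Theorem A.

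Similarly, the number of words of $X$ of length $\ell N$ with $S_NF\le\delta N$ is, for large $N$, within a factor $e^{\eta(\delta)\ell N}$ of the number of initial words of $\Omega$ of that length. Each such word has measure $e^{-\ell Nh_{\rm top}(X)+O(1)}$. Apply Theorem B and let $\delta\to0$. ∎

## 7. Proof of Theorem C

Let $\beta=4$. Let $\lambda$ and $v$ be the Perron eigenvalue and right eigenvector of the matrix $(e^{\beta ab-b})_{a,b=\pm1}$. Let $(\xi_n)$ be the stationary chain on $\{\pm1\}$ with transition probabilities $e^{\beta ab-b}v(b)/(\lambda v(a))$. Put
$$\zeta_n=(\xi_n,\xi_{n+1}),\qquad F(\zeta_n,\zeta_{2n})=\beta\xi_n\xi_{2n}+\xi_{2n}+\xi_{2n+1}.$$
The chain $\zeta$ has positive two-step transition probabilities. The limit $\Lambda$ exists by Theorem B, so we may let $N$ run through powers of $2$.

Let $\mathcal G$ be the graph on $\{2,\dots,2N\}$ with edges $\{m,m+1\}$ and $\{n,2n\}$. Let $\langle\cdot\rangle$ denote expectation in the Ising model on $\mathcal G$, with weights $\exp(\beta\sum_{\text{edges}}\xi_m\xi_{m'})$. Put
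$$\mathcal E=\sum_{n=2}^N\xi_n\xi_{2n},\qquad\mathcal M=\sum_{m=2}^{2N}\xi_m .$$
Then $S_NF=\beta\mathcal E+\mathcal M+O(1)$. The probability of a path $(\xi_2,\dots,\xi_{2N})$ is
$$\lambda^{-2N}\exp\Big(\beta\sum\xi_m\xi_{m+1}-\mathcal M+O(1)\Big).$$
Hence, for real $\theta$,
$$\Lambda(1+\theta)-\Lambda(1)=\lim_N\frac1N\log\big\langle e^{\theta(\beta\mathcal E+\mathcal M)}\big\rangle .\tag{7}$$

Call the connected set $\{2,4,8,\dots,2N\}$ the *ray*. Let $\langle\cdot\rangle_\pm$ be the Ising model conditioned on all spins of the ray being $+1$, respectively $-1$. Degrees in $\mathcal G$ are at most $4$, so each conditioning event has probability at least $e^{-O(\log N)}$.

**Claim.** *For every vertex $m$, $\langle\xi_m\rangle_+\ge1/2$.*

We use Peierls' argument. Suppose that $\xi_m=-1$. Remove the connected cluster of minus spins containing $m$, and let $S$ be the complement of the component that contains the ray. Then $m\in S$, both $S$ and its complement are connected, and every edge of the boundary $\partial S$ joins opposite spins. For a given $S$ with $|\partial S|=k$, flipping the spins in $S$ shows that the last event has probability at most $e^{-2\beta k}$. It remains to count the possible boundaries of size $k$.

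*Locating one edge.* Start at $m$, and repeatedly subtract $1$ from odd numbers and halve even ones. If this path stayed in $S$ for $2k$ steps, then $S$ would meet $k+1$ of the intervals $(2^i,2^{i+1})$. Since $S$ avoids the ray, each corresponding closed interval would contain a boundary edge $\{m',m'+1\}$. This would give $k+1$ boundary edges. So one of the first $2k$ edges of the path lies in $\partial S$.

*Connectivity.* This argument is due to Babson and Benjamini [BB] and Timár [T]. The edges $\{m',m'+1\}$ form a spanning tree. The fundamental cycle of $\{2,4\}$ is the triangle $(2,3,4)$. Modulo $2$, the fundamental cycles of $\{n,2n\}$ and $\{n+1,2n+2\}$ differ by the pentagon
$$(n,\ n+1,\ 2n+2,\ 2n+1,\ 2n).$$
So the triangle and these pentagons generate the cycle space. Call two edges adjacent if they lie in a common generator. Each edge lies in at most two generators, so it has at most $8$ neighbours.

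Each generator meets $\partial S$ in an even number of edges, all in one adjacency component of $\partial S$. So every component meets every cycle evenly, and is therefore itself an edge cut. Since $S$ and its complement are connected, $\partial S$ contains no smaller nonempty cut. Thus $\partial S$ is connected under adjacency.

A graph of maximum degree $8$ has at most $64^k$ connected $k$-element sets containing a given element. Therefore the conditional probability that $\xi_m=-1$ is at most
$$\sum_{k\ge1}2k\,(64e^{-8})^k<\frac14 .$$
This proves the claim.

Pass to a subsequence along which $\langle\mathcal E\rangle_+/N\to e_*$ and $\langle\mathcal M\rangle_+/N\to m_*$. By the claim, $m_*\ge1$. By spin-flip symmetry, the limits for $\langle\cdot\rangle_-$ are $e_*$ and $-m_*$. Restrict the expectation in (7) to either conditioning event and apply Jensen's inequality. This gives
$$\Lambda(1+\theta)-\Lambda(1)\ge\theta\beta e_*+|\theta|\,m_*\qquad\text{for all real }\theta .$$
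So every $\alpha\in[\beta e_*-m_*,\beta e_*+m_*]$ is a subgradient of $\Lambda$ at $1$. Hence $\Lambda$ is not differentiable at $1$, and $\Lambda^*(\alpha)=\alpha-\Lambda(1)$ on this interval. ∎

## References

[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BB] E. Babson, I. Benjamini, Cut sets and normed cohomology with applications to percolation, *Proc. Amer. Math. Soc.* 127 (1999).

[BHL] J.-C. Ban, W.-G. Hu, S.-S. Lin, Pattern generation problems arising in multiplicative integer systems, arXiv:1207.7154.

[BHLL] J.-C. Ban, W.-G. Hu, G.-Y. Lai, L. Liao, Hausdorff dimensions of affine multiplicative subshifts, arXiv:2402.18822.

[BS] L. Barreira, J. Schmeling, Sets of "non-typical" points have full topological entropy and full Hausdorff dimension, *Israel J. Math.* 116 (2000).

[CCGR] G. Carinci, J.-R. Chazottes, C. Giardinà, F. Redig, Nonconventional averages along arithmetic progressions and lattice spin systems, arXiv:1110.2354.

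[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FLM] A.-H. Fan, L. Liao, J.-H. Ma, Level sets of multiple ergodic averages, *Monatsh. Math.* 168 (2012).

[FLW] A.-H. Fan, L. Liao, M. Wu, Multifractal analysis of some multiple ergodic averages in linear cookie-cutter dynamical systems, arXiv:1208.1755.

[FSW] A.-H. Fan, J. Schmeling, M. Wu, Multifractal analysis of some multiple ergodic averages, *Adv. Math.* 295 (2016); arXiv:1212.2764.

[H] Y. Hafouta, Nonconventional moderate deviations theorems and exponential concentration inequalities, arXiv:1805.00849.

[HK] Y. Hafouta, Y. Kifer, Nonconventional polynomial CLT, *Stochastics* 89 (2017).

[K] Y. Kifer, A nonconventional strong law of large numbers and fractal dimensions of some multiple recurrence sets, *Stoch. Dyn.* 12 (2012).

[KPS] R. Kenyon, Y. Peres, B. Solomyak, Hausdorff dimension for fractals invariant under multiplicative integers, *Ergodic Theory Dynam. Systems* 32 (2012).

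[KV1] Y. Kifer, S. R. S. Varadhan, Nonconventional limit theorems in discrete and continuous time via martingales, *Ann. Probab.* 42 (2014).

[KV2] Y. Kifer, S. R. S. Varadhan, Nonconventional large deviations theorems, *Probab. Theory Related Fields* 158 (2014); arXiv:1206.0156.

[LR] L. Liao, M. Rams, Multifractal analysis of some multiple ergodic averages for the systems with non-constant Lyapunov exponents, *Real Anal. Exchange* 39 (2013/14).

[OW] D. Ornstein, B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, *J. Analyse Math.* 48 (1987).

[PS] Y. Peres, B. Solomyak, Dimension spectrum for a nonconventional ergodic average, *Real Anal. Exchange* 37 (2011/12).

[PSSS] Y. Peres, J. Schmeling, S. Seuret, B. Solomyak, Dimensions of some fractals defined via the semigroup generated by 2 and 3, *Israel J. Math.* 199 (2014); arXiv:1206.4742.

[T] Á. Timár, Cutsets in infinite graphs, *Combin. Probab. Comput.* 16 (2007).
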